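\documentclass[12pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{per}[thm]{Question}

\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\res}{{\restriction}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\clb}{\clubsuit_{cl}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\title{Closed copies of $\omega_1$ with few colors and a club-like principle for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, under Martin's Maximum, every coloring of the finite subsets of $\omega_2$ with $\omega_1$ colors takes only countably many values on some closed set of order type $\omega_1$. This answers two questions of S. Todorcevic and J. Zhang: for each $\kappa\geq\omega_2$, both are independent of ZFC, relative to a supercompact cardinal. It also shows that Martin's Maximum implies the Club Chang's Conjecture of S. Cox and S. Shelah. The proof goes through a new principle $\clb$, analogous to the principle $\clubsuit_F$ of \cite{CFJ}, which supplies the limit points of the closed set.
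\end{abstract}

\section{Introduction}

The search for monochromatic closed sets of ordinals began with Friedman \cite{Friedman}, who showed that every stationary subset of $\omega_1$ contains closed copies of all countable ordinals. Komj\'ath and Weiss \cite{KW} found a version for general spaces, and Schipperus \cite{Schipperus} found one for colorings of pairs. Copies of $\omega_1$ are more delicate. If $V=L$, every ordinal splits into two pieces containing no such copy \cite{PS}. Under Martin's Maximum ($\MM$), every stationary subset of $\omega_2$ consisting of ordinals of countable cofinality contains one \cite{FMS}. See \cite{Weiss} for a survey, and \cite{JZ} for recent work on rainbow sets.

Throughout, a set of ordinals is \emph{closed} if it is closed in its supremum.

\begin{definition}
Let $\kappa$ be a cardinal. We write
$$\kappa\rightarrow[cl\,\omega_1]^{<\omega}_{\omega_1,\omega}$$
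if for every $F:[\kappa]^{<\omega}\rightarrow\omega_1$ there is a closed $A\subseteq\kappa$ of order type $\omega_1$ such that $F$ has countable range on $[A]^{<\omega}$.
\end{definition}

If the word ``closed'' is dropped, the relation for $\kappa=\omega_2$ is Chang's Conjecture. Todorcevic and Zhang asked whether the closed version always fails, even for pairs.

\begin{per}\cite[Questions 5.1 and 5.2]{TZ}\label{TZq}
Let $\kappa$ be an uncountable cardinal.
\begin{itemize}
\item[(1)] Is there $c:[\kappa]^2\rightarrow\omega_1$ taking all values on every closed $A\subseteq\kappa$ of order type $\omega_1$?
\item[(2)] If $\kappa$ is regular, is there $c:[\kappa]^2\rightarrow\omega_1$ taking uncountably many values on every such $A$?
\end{itemize}
\end{per}

The closest earlier work is by Cox and Shelah \cite{CS}. Their \emph{Club Chang's Conjecture} says that every $F:[\omega_2]^{<\omega}\rightarrow\omega_2$ admits a set $X\subseteq\omega_2$ of size $\aleph_1$, closed under $F$, such that $X\cap\omega_1$ is countable and $X$ contains a club subset of $\sup X$. They announced its consistency from a measurable cardinal of high Mitchell order. To the best of our knowledge that proof was later withdrawn. We do not use it. Our main result is the following.

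\begin{thm}\label{main}
$\MM$ implies $\omega_2\rightarrow[cl\,\omega_1]^{<\omega}_{\omega_1,\omega}$ and the Club Chang's Conjecture.
\end{thm}

Our argument has a parallel in the work of Carvalho, Fernandes and Junqueira \cite{CFJ}. They build copies of ordinals by gluing smaller copies along a convergent sequence. They also isolate the problem of giving the limit point the right color as a separate principle, $\clubsuit_F$: it provides ladders such that, for every coloring of $\omega_1$ with countably many colors, some ladder is monochromatic \emph{together with its supremum}. We divide the work in the same way. Here a ladder becomes a branch through a tree of countable closed sets, and the supremum has the right color if adding it creates no color outside a fixed countable set.

In Section \ref{Adm} we describe the countable approximations to the closed set. In Section \ref{Comb} we define the principle $\clb$ and derive it from $\MM$. In Section \ref{Part} we use it to prove Theorem \ref{main}. In Section \ref{Bound} we show that the theorem is optimal and complete the answer to Question \ref{TZq}.

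\section{Admissible sets}\label{Adm}

Recall that $\MM$ is the following statement: if a forcing preserves stationary subsets of $\omega_1$, then any $\aleph_1$ of its dense subsets are met by a filter. It is consistent relative to a supercompact cardinal \cite{FMS}.

Namba forcing $\Nm$ consists of the nonempty trees $T\subseteq\omega_2^{<\omega}$ in which every node has an extension with $\aleph_2$ immediate successors, ordered by inclusion. We use two known facts.
\begin{itemize}
\item $\Nm$ preserves stationary subsets of $\omega_1$, and its generic branch is unbounded in $\omega_2^V$ (see \cite{FMS} and \cite[Chapter XI]{Shelah}).
\item Under $\MM$, every forcing that preserves stationary subsets of $\omega_1$ is semiproper (see \cite[Theorem 37.10]{Jech}).
\end{itemize}

Fix sufficiently large regular cardinals $\theta<\theta'$ with $H(\theta)\in H(\theta')$. A \emph{model} is a countable elementary submodel of $H(\theta)$. Let $\mathbb F$ be the set of all functions from $\omega_2^{<\omega}$ to $\omega_1$.

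\begin{definition}
For a model $N$ and $A\subseteq\omega_2$, let $\delta_N=N\cap\omega_1$ and
$$N(A)=\{f(a): f\in N\text{ is a function with domain }\omega_2^{<\omega},\ a\in A^{<\omega}\}.$$
We say that $A$ is \emph{$N$-admissible} if $N(A)\cap\omega_1=\delta_N$.
\end{definition}

As usual, $N\cup A\subseteq N(A)\prec H(\theta)$ and $N(A)(B)=N(A\cup B)$. Note that $A$ is $N$-admissible if and only if
\begin{equation}\label{adm}
f(a)<\delta_N\quad\text{for all }f\in N\cap\mathbb F\text{ and }a\in A^{<\omega}.
\end{equation}
We write $N(\alpha)$ for $N(\{\alpha\})$, and use the same notation for countable elementary submodels of $H(\theta')$.

\begin{definition}
Let $\mathbb P_N$ be the set of countable, closed, $N$-admissible subsets of $\omega_2$ that have a maximum. We put $B\leq A$ if $B$ end-extends $A$.
\end{definition}

For instance, $\{0\}\in\mathbb P_N$. Successor steps in $\mathbb P_N$ are provided by the strong Chang's Conjecture, in the following well-known form due to Shelah \cite[Chapter XII]{Shelah}.

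\begin{lemma}\label{SCC}
Assume $\MM$. Let $M$ be a countable elementary submodel of $H(\theta)$ or of $H(\theta')$, and let $Z\in M$ be an unbounded subset of $\omega_2$. Then $M(\alpha)\cap\omega_1=M\cap\omega_1$ for unboundedly many $\alpha\in Z$.
\end{lemma}

\begin{proof}
Fix $\xi<\omega_2$. As $\Nm$ is semiproper, there is a generic filter $G$ with $M[G]\cap\omega_1=M\cap\omega_1$. Choose a value of the generic branch above $\xi$, and let $\alpha$ be the least element of $Z$ above that value. Then $\alpha\in M[G]$, so $M(\alpha)\subseteq M[G]$. Hence $M(\alpha)\cap\omega_1=M\cap\omega_1$, and this is a statement about the ground model.
\end{proof}

Applying the lemma to $N(A)$, we obtain:

\begin{cor}\label{extend}
Assume $\MM$. If $A\in\mathbb P_N$, then $A\cup\{\alpha\}\in\mathbb P_N$ for unboundedly many $\alpha<\omega_2$.
\end{cor}

The difficulty is at limit steps. The union of a decreasing $\omega$-sequence in $\mathbb P_N$ is admissible, but we have no choice about the next point: it must be the supremum, and adding it may destroy admissibility.

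\section{The principle $\clb$}\label{Comb}

In this section we show that, among sufficiently many ways of approaching a limit, one has an admissible supremum.

\begin{definition}
Let $N$ be a model. An \emph{$N$-tree} is a family $\langle A_t:t\in I\rangle$ of elements of $\mathbb P_N$ such that:
\begin{itemize}
\item[(1)] $I\subseteq\omega_2^{<\omega}$ is a nonempty tree in which every node has $\aleph_2$ immediate successors;
\item[(2)] if $t^\frown\alpha\in I$, then $A_{t^\frown\alpha}\leq A_t$ and $\alpha\in A_{t^\frown\alpha}\setminus A_t$.
\end{itemize}
For an infinite branch $c$ of $I$, let $A_c=\bigcup_{n<\omega}A_{c\res n}$.
\end{definition}

By (2), every branch $c$ is strictly increasing and $\sup A_c=\sup_n c(n)$.

\begin{definition}
The principle $\clb$ is the following statement. Suppose that $F\in H(\theta)$, and that an $N$-tree $\langle A^N_t:t\in I^N\rangle$ is given for every model $N$ with $F\in N$. Then there are such an $N$ and a branch $c$ of $I^N$ for which $A^N_c\cup\{\sup A^N_c\}$ is $N$-admissible.
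\end{definition}

\begin{thm}\label{MMclub}
$\MM$ implies $\clb$.
\end{thm}

We need two lemmas. For the rest of the section fix $F$ and the trees $\langle A^N_t:t\in I^N\rangle$. Let $H=\mathbb F\cup\omega_2$. The symbols $H$, $\mathbb F$, $I^N$, $A^N_t$ and the word ``model'' always refer to objects of $V$.

In an extension by $\Nm$, let $\mathcal X$ be the set of countable $y\subseteq H$ for which there are a model $N\ni F$ and a branch $c$ of $I^N$, unbounded in $\omega_2^V$, such that
$$(N\cap\mathbb F)\cup A^N_c\subseteq y\qquad\text{and}\qquad y\cap\omega_1=\delta_N.$$
The branch $c$ is, of course, not in $V$.

The first lemma adapts Shelah's fusion argument for the semiproperness of Namba forcing \cite[Chapter XII]{Shelah}. The point is that the models may grow along the tree in any prescribed admissible way.

\begin{lemma}\label{stat}
If $S\in V$ is a stationary subset of $\omega_1$, then $\Nm$ forces that $\{y\in\mathcal X:y\cap\omega_1\in S\}$ is stationary in $[H]^\omega$.
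\end{lemma}

\begin{proof}
Suppose that $T\in\Nm$ forces $\dot g:H^{<\omega}\rightarrow H$. We find $T^*\leq T$ forcing that some $y\in\mathcal X$ with $y\cap\omega_1\in S$ is closed under $\dot g$.

Let $\dot h\in H(\theta)$ name the function sending $a\in H^{<\omega}$ to the least ordinal above all the countable ordinals in the $\dot g$-closure of the entries of $a$. Since $\omega_1$ is preserved, $T$ forces that the values of $\dot h$ are below $\omega_1$. Choose a model $N$ containing $F$, $T$ and $\dot h$, with $\delta=\delta_N\in S$. We omit the superscript $N$ from its tree.

For $t\in I$, let
$$x_t=(N\cap\mathbb F)\cup\delta\cup A_t.$$
This is a countable subset of $H\cap N(A_t)$, and it increases with $t$. Choose $a_t\in x_t^{<\omega}$, for $t\in I$, so that for every branch $c$, in any extension, each finite tuple from $\bigcup_n x_{c\res n}$ is of the form $a_{c\res n}$. To do so, enumerate each $x_t^{<\omega}$ in type $\omega$, and fix a bijection $n\mapsto(m,k)$ from $\omega$ to $\omega^2$ with $m\leq n$. For $t$ of length $n$, let $a_t$ be the $k$-th tuple from $x_{t\res m}$.

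We define $T_t\in\Nm\cap N(A_t)$ by recursion on $t\in I$, starting with $T_\emptyset=T$. Given $T_t$, use elementarity to choose the following objects inside $N(A_t)$:
\begin{itemize}
\item a condition $T'_t\leq T_t$ deciding $\dot h(a_t)$;
\item a node $s_t\in T'_t$ with $\aleph_2$ immediate successors in $T'_t$;
\item an injective enumeration $\langle u^t_\alpha:\alpha<\omega_2\rangle$ of these successors.
\end{itemize}
The decided value lies in $N(A_t)\cap\omega_1=\delta$, so
\begin{equation}\label{decide}
T'_t\forces\dot h(a_t)<\delta.
\end{equation}
For $t^\frown\alpha\in I$, let $T_{t^\frown\alpha}$ consist of the nodes of $T'_t$ comparable with $u^t_\alpha$. It belongs to $N(A_{t^\frown\alpha})$, because $A_t\cup\{\alpha\}\subseteq A_{t^\frown\alpha}$. Note that $s_{t^\frown\alpha}$ will extend $u^t_\alpha$.

Let $T^*$ be the set of initial segments of the nodes $s_t$, for $t\in I$. Its splitting nodes are exactly the $s_t$, and each has $\aleph_2$ immediate successors. Thus $T^*\in\Nm$ and $T^*\leq T$. Moreover, if $t^\frown\alpha\in I$, every node of $T^*$ comparable with $u^t_\alpha$ belongs to $T_{t^\frown\alpha}$.

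Let $G$ be generic with $T^*\in G$. There is a unique branch $c$ of $I$ such that the generic branch passes through all the nodes $s_{c\res n}$. By the last observation, $T'_{c\res n}\in G$ for all $n$. Also, $c$ is unbounded in $\omega_2^V$. Indeed, any condition below $T^*$ contains some $s_t$ together with $\aleph_2$ of the nodes $u^t_\alpha$, so it can be extended to make a value of $c$ as large as we wish.

Let $y$ be the closure of $\bigcup_n x_{c\res n}$ under $\dot g^G$. By \eqref{decide} and the choice of the tuples $a_t$, we have $y\cap\omega_1=\delta\in S$. The pair $(N,c)$ witnesses that $y\in\mathcal X$.
\end{proof}

In the extension by $\Nm$, let $\mathbb R$ consist of the continuous $\subseteq$-increasing sequences $\langle y_i:i\leq\gamma\rangle$ of elements of $\mathcal X$, with $\gamma<\omega_1$, ordered by end-extension. Let $\mathbb Q=\Nm*\dot{\mathbb R}$. The next argument is standard; compare \cite{FJ}.

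\begin{lemma}\label{shoot}
$\mathbb Q$ preserves stationary subsets of $\omega_1$. It adds a continuous increasing sequence $\langle y_i:i<\omega_1\rangle$ of elements of $\mathcal X$ whose union is $H$.
\end{lemma}

\begin{proof}
Let $S\in V$ be stationary, and work in an extension by $\Nm$. As $\mathcal X$ is stationary, for each $z\in H$ the conditions whose last term contains $z$ are dense.

Suppose that $p\in\mathbb R$ forces that $\dot C$ is a club in $\omega_1^V$. By Lemma \ref{stat}, there is a countable $M\prec H(\chi)$, for a large $\chi$, which contains $H,\mathbb R,p,\dot C$ and satisfies $M\cap H\in\mathcal X$ and $M\cap\omega_1\in S$. Take a decreasing sequence in $\mathbb R\cap M$, below $p$, meeting every dense set in $M$. Its union is a continuous chain of limit length whose terms have union $M\cap H$. Adding $M\cap H$ on top gives a condition forcing $M\cap\omega_1\in\dot C\cap S$.

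So $S$ remains stationary, and in particular $\omega_1$ is preserved. The generic chain covers $H$, so its length is $\omega_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{MMclub}}]
In the extension by $\mathbb Q$, choose for each $i<\omega_1$ a pair $(N_i,c_i)$ witnessing $y_i\in\mathcal X$, and a surjection $e_i:\omega\rightarrow y_i$. Then:
\begin{itemize}
\item[(a)] $\langle y_i:i<\omega_1\rangle$ is increasing and continuous, and its union contains $\omega_1$;
\item[(b)] $N_i$ is a model containing $F$, and $c_i\res n\in I^{N_i}$ for all $n$;
\item[(c)] $(N_i\cap\mathbb F)\cup A^{N_i}_{c_i}\subseteq y_i$ and $y_i\cap\omega_1\subseteq\delta_{N_i}$;
\item[(d)] for all $i,j<\omega_1$ and $n<\omega$ there is $m<\omega$ with $c_i(n)<c_j(m)$.
\end{itemize}
Clause (d) holds because all the $c_i$ are unbounded in $\omega_2^V$.

Each of the $\aleph_1$ objects $N_i$, $c_i\res n$, $e_i(k)$ lies in $V$, so it is decided by a dense set of conditions. Fix in $V$ enumerations of the countable sets $N\cap\mathbb F$ and $A^N_t$. Then (a)--(d) form a conjunction of $\aleph_1$ statements. Each says that, for some indices in $\omega_1$, a relation of $V$ holds between finitely many of these objects. For example, continuity at $j$ says that for each $k$ there are $i<j$ and $l$ with $e_j(k)=e_i(l)$. For each statement, the conditions deciding suitable indices and the objects involved are dense.

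By $\MM$ and Lemma \ref{shoot}, some filter meets all these dense sets. Reading off the decided values, we obtain \emph{in $V$} models $N_i$, branches $c_i$ and countable sets $y_i\subseteq H$ satisfying (a)--(d). We now work with these.

By (d), there is a single $\beta<\omega_2$ such that $\sup A^{N_i}_{c_i}=\beta$ for all $i$. For $i<\omega_1$, consider the countable set of countable ordinals
$$w_i=\{f(a):f\in y_i\cap\mathbb F,\ a\in((y_i\cap\omega_2)\cup\{\beta\})^{<\omega}\}.$$
By (a), each $w_i$ is contained in some $y_{i'}$. So there is a limit $j<\omega_1$ with $w_i\subseteq y_j$ for all $i<j$. By continuity and (c),
$$w_j=\bigcup_{i<j}w_i\subseteq y_j\cap\omega_1\subseteq\delta_{N_j}.$$
By (c) again, $w_j$ contains $f(a)$ whenever $f\in N_j\cap\mathbb F$ and $a$ is a finite tuple from $A^{N_j}_{c_j}\cup\{\beta\}$. By \eqref{adm}, this last set is $N_j$-admissible.
\end{proof}

\section{Closed sets with countably many colors}\label{Part}

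We will apply $\MM$ a second time, now to $\mathbb P_N$. The principle $\clb$ is used to choose $N$.

\begin{thm}\label{good}
Assume $\MM$. For every $F\in H(\theta)$ there is a model $N\ni F$ such that $\mathbb P_N$ is $\sigma$-distributive and preserves stationary subsets of $\omega_1$.
\end{thm}

\begin{definition}
An \emph{obstruction} for $N$ consists of a condition $A\in\mathbb P_N$, a stationary set $S\subseteq\omega_1$, a $\mathbb P_N$-name $\dot C$ for a club in $\omega_1^V$, and dense open sets $D_n\subseteq\mathbb P_N$ for $n<\omega$, such that no $B\leq A$ in $\bigcap_nD_n$ forces $\dot C\cap S\neq\emptyset$.
\end{definition}

If $\mathbb P_N$ is not $\sigma$-distributive, there is an obstruction with $S=\dot C=\omega_1$. If it destroys a stationary set, there is one with every $D_n=\mathbb P_N$. So we have to find a model without obstructions.

\begin{lemma}\label{badtree}
Assume $\MM$. If $N$ has an obstruction, then there is an $N$-tree such that $A_c\cup\{\sup A_c\}$ is not $N$-admissible for any branch $c$.
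\end{lemma}

\begin{proof}
Let $A,S,\dot C,\langle D_n:n<\omega\rangle$ be an obstruction. Choose a countable $M\prec H(\theta')$ containing these objects and $\mathbb P_N$, with $\eta=M\cap\omega_1\in S$. Fix an increasing sequence $\langle\eta_n:n<\omega\rangle$ converging to $\eta$.

We construct $I$ and the conditions $A_t$, together with countable $M_t\prec H(\theta')$, so that for each $t\in I$ of length $n$:
\begin{enumerate}
\item $M\subseteq M_t$ and $M_t\cap\omega_1=\eta$;
\item $A_t\in M_t\cap D_n$ and $A_t\leq A$;
\item $A_t\forces\gamma_t\in\dot C$ for some ordinal $\gamma_t$ with $\eta_n\leq\gamma_t<\eta$.
\end{enumerate}

Let $M_\emptyset=M$. Some extension of $A$ lies in $D_0$ and forces a specific countable ordinal $\geq\eta_0$ into $\dot C$. Choose such an extension $A_\emptyset$ and such an ordinal $\gamma_\emptyset$ in $M$. Then $\gamma_\emptyset<\eta$.

Suppose that $A_t$ and $M_t$ are defined, with $t$ of length $n$. The set
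$$Z_t=\{\alpha>\max A_t:A_t\cup\{\alpha\}\in\mathbb P_N\}$$
belongs to $M_t$, and is unbounded in $\omega_2$ by Corollary \ref{extend}. Put $t^\frown\alpha$ in $I$ exactly when $\alpha\in Z_t$ and $M_t(\alpha)\cap\omega_1=\eta$. By Lemma \ref{SCC} there are $\aleph_2$ such $\alpha$.

For each of them let $M_{t^\frown\alpha}=M_t(\alpha)$. Inside $M_{t^\frown\alpha}$, choose a condition $A_{t^\frown\alpha}\leq A_t\cup\{\alpha\}$ in $D_{n+1}$ and a countable ordinal $\gamma_{t^\frown\alpha}\geq\eta_{n+1}$ that it forces into $\dot C$. Again this ordinal is below $\eta$. This completes the construction of the $N$-tree.

Let $c$ be a branch. The set $B=A_c\cup\{\sup A_c\}$ is countable and closed, and it end-extends every $A_{c\res n}$. If it were $N$-admissible, it would be a condition below $A$ in $\bigcap_nD_n$. By 3, it would force that $\dot C$ is unbounded in $\eta$, and hence that $\eta\in\dot C\cap S$. This contradicts the definition of an obstruction.
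\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{good}}]
If every model containing $F$ had an obstruction, the trees given by Lemma \ref{badtree} would contradict $\clb$, which holds by Theorem \ref{MMclub}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $F:[\omega_2]^{<\omega}\rightarrow\omega_2$ be given, and take $N\ni F$ as in Theorem \ref{good}.

By Corollary \ref{extend}, the union of a $\mathbb P_N$-generic filter is unbounded in $\omega_2^V$. It is uncountable, since $\mathbb P_N$ adds no countable sets of ordinals. So, for each $i<\omega_1$, the conditions of order type greater than $i$ are dense. For such a condition $B$, write $B^i$ for the set of its first $i$ elements. Using Corollary \ref{extend} once more, we see that
$$E_i=\{B\in\mathbb P_N:\otp(B)>i\text{ and }N(B^i)\cap\omega_2\subseteq\max B\}$$
is dense.

By $\MM$, some filter meets every $E_i$. Let $A$ be its union. Of any two conditions in the filter, one end-extends the other. Hence $A$ is closed and has order type $\omega_1$. Every finite subset of $A$ lies in a single condition, so $A$ is $N$-admissible.

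Let $X=N(A)\cap\omega_2$. Then $X$ has size $\aleph_1$, it is closed under $F$, and $X\cap\omega_1=\delta_N$ is countable. The sets $E_i$ ensure that $\sup X=\sup A$, so $A\subseteq X$ is a club in $\sup X$. This proves the Club Chang's Conjecture.

If $F$ takes its values in $\omega_1$, then its range on $[A]^{<\omega}$ is contained in $\delta_N$. This proves the partition relation.
\end{proof}

\section{The bounds in the partition relation}\label{Bound}

The cardinal $\omega_2$ in Theorem \ref{main} cannot be lowered, as the coloring $\{\alpha,\beta\}\mapsto\max\{\alpha,\beta\}$ of $\omega_1$ shows. The following easy observation shows that neither the number of colors nor the order type can be improved, however large the cardinal is.

\begin{prop}
For every $\kappa$ there is $c:[\kappa]^2\rightarrow\omega_1$ that takes infinitely many values on each closed set of type $\omega+1$, and uncountably many on each closed set of type $\omega_1+1$.
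\end{prop}

\begin{proof}
For each limit $\beta<\kappa$ with $\cf(\beta)\leq\omega_1$, fix a cofinal $L_\beta\subseteq\beta$ of type $\cf(\beta)$. For other $\beta$ let $L_\beta=\emptyset$. For $\alpha<\beta$, put $c(\{\alpha,\beta\})=\otp(L_\beta\cap\alpha)$. If $\beta$ is the maximum of a set of one of the two kinds, then these values are cofinal in $\cf(\beta)$ as $\alpha$ ranges over the rest of the set.
\end{proof}

Some hypothesis beyond ZFC is also necessary. The argument goes back to Prikry and Solovay \cite{PS}, and we include it for completeness. It uses Jensen's global square, which holds in $L$ (see \cite[Chapter VI]{Devlin}). This is a sequence of clubs $C_\beta\subseteq\beta$, for singular limit ordinals $\beta$, such that $\otp(C_\beta)<\beta$, and every limit point $\alpha<\beta$ of $C_\beta$ is singular with $C_\alpha=C_\beta\cap\alpha$.

\begin{prop}\label{L}
Assume $V=L$. For every uncountable $\kappa$ there is $c:[\kappa]^2\rightarrow\omega_1$ taking all values on every closed set of order type $\omega_1$.
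\end{prop}

\begin{proof}
Define $h$ by recursion. Let $h(\beta)=\beta$ for $\beta<\omega_1$, let $h(\beta)=h(\otp(C_\beta))$ for singular limit $\beta>\omega_1$, and let $h(\beta)=0$ otherwise.

We show by induction on $\gamma$ of cofinality $\omega_1$ that, for every club $A\subseteq\gamma$, the set $h[A]$ contains a club of $\omega_1$. This is clear for $\gamma=\omega_1$. For $\gamma>\omega_1$, let $B$ be the club of those $\beta\in A$ above $\omega_1$ that are limit points of $C_\gamma$. The map
$$\beta\mapsto\otp(C_\beta)=\otp(C_\gamma\cap\beta)$$
sends $B$ onto a club $B'$ in $\otp(C_\gamma)$, which is a smaller ordinal of cofinality $\omega_1$. As $h[B]=h[B']$, the induction hypothesis applies.

Now partition $\omega_1$ into stationary sets $S_\xi$, for $\xi<\omega_1$. For $\alpha<\beta$, let $c(\{\alpha,\beta\})$ be the $\xi$ with $h(\beta)\in S_\xi$. If $A$ is closed of type $\omega_1$, then $h[A\setminus\{\min A\}]$ meets every $S_\xi$, so $c$ takes all values on $[A]^2$.
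\end{proof}

\begin{cor}
Under $\MM$, both parts of Question \ref{TZq} have a negative answer for every $\kappa\geq\omega_2$. Under $V=L$, both have a positive answer for every uncountable $\kappa$. Hence, if a supercompact cardinal is consistent, both are independent of ZFC.
\end{cor}

\begin{proof}
For the first statement, restrict the coloring to $[\omega_2]^2$ and apply Theorem \ref{main}. The second is Proposition \ref{L}.
\end{proof}

Our proof uses $\MM$, and so takes place in a model where $2^{\aleph_0}=\aleph_2$. It also gives no control over the ordinal $\beta$ found in Theorem \ref{MMclub}. We do not know the answers to the following.

\begin{per}
Is $\omega_2\rightarrow[cl\,\omega_1]^{<\omega}_{\omega_1,\omega}$ consistent with $CH$? What is its consistency strength?
\end{per}

\begin{per}
Is it consistent that the closed set can always be found inside any given stationary subset of $\{\beta<\omega_2:\cf(\beta)=\omega\}$?
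\end{per}

\end{document}
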